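\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\begin{document}
\title{The Hopf conjecture for quarter-pinched eight-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed Riemannian $8$-manifold with pointwise quarter-pinched negative curvature has positive Euler characteristic. In fact, we show that the Gauss-Bonnet-Chern integrand of a quarter-pinched curvature tensor in dimension $8$ is positive, with an explicit lower bound. The proof makes the tensor Einstein by a change of inner product, and then combines quartic inequalities for its Weyl part with a cubic inequality obtained from Killing tensors on the $7$-sphere.
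\end{abstract}
\maketitle

\section{Introduction}

Hopf conjectured that a closed Riemannian manifold $M^{2m}$ of negative sectional curvature satisfies
$$(-1)^m\chi(M)>0.$$
In dimension $4$ the Gauss-Bonnet-Chern integrand itself has the right sign, by an argument of Milnor \cite{Chern}. Geroch \cite{Geroch} showed that this pointwise statement fails from dimension $6$ onwards. The conjecture holds for K\"ahler manifolds \cite{Gromov}, and conditions on the curvature operator are studied in \cite{HW}. A counterexample to its analogue in positive curvature was recently announced in \cite{GFL}.

One may therefore ask how much pinching is needed. For general Riemannian metrics the classical answer is the following.

\begin{theorem}[Bourguignon-Karcher, Donnelly-Xavier, Ballmann-Br\"uning]\label{old}
Let $M^{2m}$ be closed with $-1\le\sec\le-\delta$. Then $(-1)^m\chi(M)>0$ if $\delta>1-\frac{3}{2m+1}$ or if $\delta>(1-\frac1m)^2$.
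\end{theorem}

The first condition makes the curvature operator definite \cite{BK}. The second forces $L^2$-harmonic forms on the universal cover to lie in the middle degree (see \cite{DX,BB} and \cite[Chapter 11]{Luck}). In dimension $8$ the two constants are $\frac23$ and $\frac9{16}$, and we are not aware of a better one. The natural constant is $\frac14$, which is that of the complex and quaternionic hyperbolic spaces. The quarter-pinched class also contains manifolds with no locally symmetric metric \cite{GT}.

\begin{definition}
A Riemannian manifold is \emph{pointwise quarter-pinched} if there is a continuous function $K>0$ such that either $K\le\sec\le4K$ or $K\le-\sec\le 4K$ everywhere.
\end{definition}

Our main result settles the quarter-pinched case of the conjecture in dimension $8$.

\begin{theorem}\label{main}
Let $M$ be a closed, pointwise quarter-pinched Riemannian $8$-manifold. Then
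$$\chi(M)\ \ge\ \frac{1}{18\operatorname{vol}(S^8)}\int_MK^4\,d\mathrm{vol}\ >\ 0 .$$
\end{theorem}

In particular, such a manifold does not fibre over the circle. For positive curvature the inequality $\chi(M)>0$ also follows from the classification in \cite{BS}, so the interest lies in negative curvature.

Regard the curvature tensor $R$ as a double form of degree $(2,2)$. The unit sphere has $R=g^2/2$ and $R^4=2520$ in an orthonormal frame. Hence the Gauss-Bonnet-Chern formula reads
$$\chi(M)=\frac{2}{\operatorname{vol}(S^8)}\int_M\frac{R^4}{2520}\,d\mathrm{vol}.$$
Since $R^4$ is even in $R$, Theorem \ref{main} is a consequence of the following algebraic statement.

\begin{theorem}\label{alg}
Let $R$ be an algebraic curvature tensor on $(\mathbb R^8,g_0)$ with $1\le\sec\le4$. Then $R^4\ge70$ in a $g_0$-orthonormal frame.
\end{theorem}

By compactness, positivity of the integrand persists for some pinching constant less than $\frac14$.

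In Section \ref{norm} we replace $g_0$ by an inner product for which $R$ is Einstein. This is a form of Gurvits' operator scaling \cite{Gurvits}. The plan of scaling first and then averaging over a sphere is the one used by Wan \cite{Wan} for the third Chern form of a Griffiths positive bundle. In Section \ref{einstein} we compute $R^4$ by splitting $R^2$ under the Hodge star, as in Thorpe \cite{Thorpe}, and we prove four quartic inequalities valid for all Weyl tensors. They suffice when the Weyl tensor is small. For a large Weyl tensor we need a fifth inequality, which comes from the pinching and is proved in Section \ref{pinching}. The difficulty there is that the pinching and the Einstein condition refer to different inner products. Section \ref{cases} completes the proof. Our computations are specific to dimension $8$, and we make no claim in higher dimensions.

\section{Moment map normalisation}\label{norm}

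A double form of degree $(k,l)$ is an element of $\Lambda^k\otimes\Lambda^l$, and double forms are multiplied by wedging in each factor. We write $R\le R'$ if $R(x,y,x,y)\le R'(x,y,x,y)$ for all $x,y$. Neither this order nor the element $R^4\in\Lambda^8\otimes\Lambda^8$ depends on an inner product. The hypothesis of Theorem \ref{alg} is
\begin{equation}\label{pinch}
G\le R\le4G,\qquad G=g_0^2/2 .
\end{equation}

\begin{lemma}\label{scaling}
There is an inner product $g$ such that the Ricci contraction of $R$ with respect to $g$ equals $7g$.
\end{lemma}

\begin{proof}
Consider the Kempf-Ness type function $H\mapsto R_{abcd}H^{ac}H^{bd}$ on positive definite matrices of determinant $1$. If $H_1\ge\dots\ge H_8$ are the eigenvalues, then by \eqref{pinch} the function is at least $H_1H_2$. Since $H_1H_2^7\ge1$, it is at least $H_1^{6/7}$. So it is proper and has a minimum. At the minimum $R_{abcd}H^{bd}$ is a positive multiple of $(H^{-1})_{ac}$. A suitable multiple of $H^{-1}$ is the required $g$.
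\end{proof}

From now on all frames, traces and norms refer to $g$. We have
$$R=g^2/2+W,$$
where $W$ is a Weyl tensor, i.e., a trace-free curvature tensor. Let $a_1\ge\dots\ge a_8>0$ be the eigenvalues of $g_0$, and let $\kappa$ be the mean of the products $a_ia_j$ with $i<j$. In an eigenframe of $g_0$, \eqref{pinch} gives
\begin{equation}\label{diag}
a_ia_j\le1+W_{ijij}\le4a_ia_j\quad(i\ne j),\qquad \frac74\le\sum_{j\ne i}a_ia_j\le7,\qquad\frac14\le\kappa\le1 .
\end{equation}
The value of $R^4$ in a $g_0$-orthonormal frame is its value in a $g$-orthonormal frame divided by $\prod a_i$, and $\prod a_i\le\kappa^4\le1$. Thus it is enough to prove that $R^4\ge70$ in a $g$-orthonormal frame.

\section{Consequences of the Einstein condition}\label{einstein}

In this section $W$ is an arbitrary Weyl tensor on $\mathbb R^8$ and $R=g^2/2+W$. Repeated indices are summed, and $\|\cdot\|^2$ is the sum of the squares of all components of a tensor. For forms and double forms, $|\cdot|$ and $\ip\cdot\cdot$ are defined by summing over increasing multi-indices. Thus $\|C\|^2=4|C|^2$ for a curvature tensor $C$. The contraction $c$ of double forms is the adjoint of multiplication by $g$.

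\subsection{Quadratic covariants}
Put
$$T_{abmn}=\tfrac12(W_{ambn}+W_{anbm}),\qquad S_{ab}=W_{acmn}W_{bcmn},$$
$$X_{abcd}=T_{abmn}T_{cdmn},\qquad Y_{abcd}=W_{abmn}W_{cdmn}.$$
The Bianchi identity gives $W_{ambn}=T_{abmn}+\frac12W_{abmn}$ and $T_{ambn}=-\frac12T_{abmn}+\frac34W_{abmn}$. Hence
\begin{equation}\label{PQ}
\begin{gathered}
P_{abcd}:=W_{ambn}W_{cmdn}=(X+\tfrac14Y)_{abcd},\qquad W_{ambn}W_{cndm}=(X-\tfrac14Y)_{abcd},\\
Q_{abcd}:=T_{ambn}T_{cmdn}=(\tfrac14X+\tfrac9{16}Y)_{abcd}.
\end{gathered}
\end{equation}
Let $\Omega$ be the totally skew part of $Y$, and $\Phi$ the totally symmetric part of $X$. Then
$$Y=\Omega+A,\qquad X_{abcd}=\Phi_{abcd}-\tfrac14(B_{acbd}+B_{adbc}),$$
where $A$ and $B_{abcd}=\frac43(X_{adbc}-X_{acbd})$ are curvature tensors. Since $Y_{abcb}=S_{ac}$, $X_{abcb}=\frac34S_{ac}$ and $X_{acbb}=0$, we have $cA=cB=S$ and $\tr\Phi=\frac12S$.

Let $p$ be the Weyl part of $\frac12(A+B)$, and let $q=\frac12(A-B)$, which is a Weyl tensor. Denote trace-free parts by the subscript $0$, and put
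$$v=|W|^2,\qquad s=\|S_0\|^2,\qquad\sigma=\|\Phi_0\|^2,\qquad\lambda=\tfrac3{16}\|\Omega\|^2 .$$
Then $\tr S=4v$ and $\|S\|^2=s+2v^2$. With $\tau=\frac s6+\frac{v^2}7$, the usual decomposition of curvature tensors gives
\begin{equation}\label{AB}
|A|^2=|p+q|^2+\tau,\quad|B|^2=|p-q|^2+\tau,\quad\ip AB=|p|^2-|q|^2+\tau .
\end{equation}
For $4$-tensors write $[U,U']=U_{abcd}U'_{acbd}$. Two curvature tensors satisfy $[C,C']=2\ip C{C'}$. It follows that
\begin{equation}\label{table}
\begin{gathered}
\|X\|^2=\|\Phi\|^2+\tfrac34|B|^2,\qquad\|Y\|^2=4|A|^2+\tfrac{16}3\lambda,\\
[X,X]=\|\Phi\|^2-\tfrac38|B|^2,\qquad[Y,Y]=2|A|^2-\tfrac{16}3\lambda,\qquad[X,Y]=-\tfrac32\ip AB .
\end{gathered}
\end{equation}

We shall use the following standard fact, which compares the Casimir operators of $GL(8)$ and $O(8)$ (see \cite{Nazarov}). Here $\mathrm{ct}(\nu)$ is the sum of $j-i$ over the boxes $(i,j)$ of a Young diagram $\nu$.

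\begin{lemma}\label{trace}
Let $F$ be a tensor on $\mathbb R^8$ of $GL(8)$-type $\nu$. Let $F_\mu$ be its component of $O(8)$-type $\mu$, where $|\nu|-|\mu|=2k$. If $\tr_{ij}$ denotes contraction of the $i$th and $j$th indices, then
$$\sum_{i<j}\|\tr_{ij}F_\mu\|^2=\big(7k+\mathrm{ct}(\nu)-\mathrm{ct}(\mu)\big)\|F_\mu\|^2 .$$
\end{lemma}

For $F=\Phi$ the factors for $\mu=(2)$ and $\mu=\emptyset$ are $12$ and $20$. Therefore
\begin{equation}\label{Phi}
\|\Phi\|^2=\sigma+\tfrac18s+\tfrac3{20}v^2 .
\end{equation}
Finally, for $2$-forms, viewed also as skew matrices,
\begin{equation}\label{wedge}
\ip{\alpha\wedge\beta}{\alpha'\wedge\beta'}=\ip\alpha{\alpha'}\ip\beta{\beta'}+\ip\alpha{\beta'}\ip\beta{\alpha'}-\tr(\alpha\alpha'\beta\beta').
\end{equation}

\subsection{The integrand}

\begin{proposition}\label{integrand}
The quantity
$$I_0=\tfrac1{20}v^2-\tfrac18s-\sigma-\lambda+\tfrac{21}2|p|^2-\tfrac32|q|^2$$
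is nonnegative, and
\begin{equation}\label{R4}
R^4=2520+36v+12\ip pW-9|p|^2+\tfrac34s-\tfrac{27}{70}v^2+3I_0 .
\end{equation}
\end{proposition}

\begin{proof}
We recall three facts from \cite{Kulkarni,Labbi}. A symmetric $(4,4)$-form satisfying the Bianchi identity is an orthogonal sum $\sum_{k=0}^4g^{4-k}U_k$, with $U_k$ of degree $(k,k)$ and $cU_k=0$. One has $c(g^jU_k)=j(9-2k-j)g^{j-1}U_k$. The Hodge star, acting on both factors, multiplies $g^{4-k}U_k$ by $(-1)^k$.

Decompose $W^2$ in this way, and put $u_k=|g^{4-k}U_k|^2$. We have $R^2=g^4/4+g^2W+W^2$ and $|g^2W|^2=24v$. Since $R^4=\ip{R^2}{*R^2}$,
\begin{equation}\label{R4first}
R^4=2520+24v+\tfrac12c^4(W^2)+2\ip W{c^2(W^2)}+u_0-u_1+u_2-u_3+u_4 .
\end{equation}

Expanding the product and using \eqref{PQ},
$$c^2(W^2)_{abcd}=2Y_{abcd}-4W_{amcn}W_{bndm}+4W_{amdn}W_{bncm}=3(A+B)_{abcd}.$$
So $c^3(W^2)=6S$ and $c^4(W^2)=24v$. The formula for $c(g^jU_k)$ now gives
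\begin{equation}\label{u012}
u_0=\tfrac1{70}v^2,\qquad u_1=\tfrac1{20}s,\qquad u_2=\tfrac32|p|^2 .
\end{equation}

Next we apply \eqref{wedge} in both factors. This yields
\begin{equation}\label{W2}
|W^2|^2=2v^2+\tfrac18\|Y\|^2-\|S\|^2+\|P\|^2=\|X\|^2+\tfrac3{16}\|Y\|^2-s .
\end{equation}
Up to sign, $c(W^2)$ equals $2\sum_m(\iota_mW)(\iota_m'W)$, where $\iota_m$ and $\iota_m'$ are the interior products in the two factors. For $1$-forms $\alpha,\alpha'$ and $2$-forms $\beta,\beta'$ we have $\ip{\alpha\wedge\beta}{\alpha'\wedge\beta'}=\ip\alpha{\alpha'}\ip\beta{\beta'}-\ip{\iota_{\alpha'}\beta}{\iota_\alpha\beta'}$. Using this in both factors,
\begin{align*}
|c(W^2)|^2&=\|S\|^2-4Y_{mink}P_{kmin}+4P_{mdbn}P_{bmnd}\\
&=\|S\|^2+4[X,X]-\tfrac34[Y,Y]+6[X,Y].
\end{align*}
Write $\theta=\sigma+\lambda+\frac32|q|^2$. By \eqref{AB}, \eqref{table} and \eqref{Phi}, the last two formulae become
\begin{align*}
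u_0+u_1+u_2+u_3+u_4=|W^2|^2&=\theta+\tfrac32|p|^2-\tfrac58s+\tfrac{51}{140}v^2,\\
20u_0+12u_1+6u_2+2u_3=|c(W^2)|^2&=4\theta-12|p|^2-\tfrac12s+\tfrac{31}{35}v^2 .
\end{align*}
Together with \eqref{u012} they give $u_4=I_0$ and $u_3=\frac{21}2|p|^2-\frac45s+\frac25v^2-2I_0$. So $I_0\ge0$, and \eqref{R4} follows from \eqref{R4first}.
\end{proof}

\subsection{Quartic inequalities}

\begin{proposition}\label{quartic}
The following four quantities are nonnegative.
\begin{align*}
I_1&=\tfrac7{20}v^2+\tfrac18s-\sigma-\tfrac{11}5\lambda+\tfrac32|q|^2,\\
I_2&=v^2+\tfrac12s+4\lambda-3\ip pq-\tfrac{30}7|q|^2,\\
I_3&=\tfrac{27}{40}v^2+\tfrac9{20}s-\tfrac16\sigma-\tfrac{27}{10}\lambda+\tfrac78|p|^2+\tfrac75\ip pq-\tfrac14|q|^2,\\
I_4&=\tfrac{57}{20}v^2-\tfrac58s-\sigma+\lambda+3\ip pq .
\end{align*}
\end{proposition}

\begin{proof}
Let $W_{ab}$ be the $2$-form $W(e_a,e_b,\cdot,\cdot)$. We use \eqref{PQ}--\eqref{Phi} throughout.

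(1) Consider the $4$-forms $N_{ij}=W_{mi}\wedge W_{mj}$. By \eqref{wedge},
\begin{align*}
\sum_{i,j}|N_{ij}|^2&=\tfrac14\|S\|^2+\tfrac14[Y,Y]-P_{manc}P_{mcna}\\
&=\tfrac14\|S\|^2-[X,X]+\tfrac3{16}[Y,Y]+\tfrac12[X,Y]=I_1+\tfrac65\lambda .
\end{align*}
We have $N_{ij}=N_{ji}$, and $e^i\wedge N_{ij}=0$ by the Bianchi identity. So $N$ has type $(3,1,1,1)$. Its trace $N_{ii}=6\Omega$ satisfies $|6\Omega|^2=8\lambda$. Contracting the relation $e^i\wedge N_{ij}=0$ with $e_j$ shows that each of the eight contractions of $i$ or $j$ with a form index has totally skew part $\pm\frac14N_{ii}$. The factor in Lemma \ref{trace} for $\mu=(1,1,1,1)$ is $10$. Hence
$$\sum_{i,j}|N_{ij}|^2\ge\tfrac1{10}\big(1+\tfrac8{16}\big)8\lambda=\tfrac65\lambda .$$

(2) A $2$-form $\xi$ acts on Weyl tensors as a derivation, $(\xi\cdot C)_{abcd}=\xi_{ae}C_{ebcd}+\cdots+\xi_{de}C_{abce}$. Put $Z_{mn}=W_{mn}\cdot W$. Expanding the sixteen terms of the square,
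\begin{align*}
8\sum_{m<n}|Z_{mn}|^2&=4\|S\|^2+4Y_{aebf}Y_{ebaf}+8Y_{aecf}P_{ecaf}\\
&=4\|S\|^2-6[Y,Y]-8[X,Y]=8I_2+\tfrac{72}7|q|^2 .
\end{align*}
Moreover,
$$(Z_{ae})_{ebcd}=\tfrac12Y_{abcd}+P_{acbd}-P_{adbc}=\tfrac32q_{abcd},$$
so that $\sum_{m<n}(e^m\wedge e^n)\cdot Z_{mn}=6q$. The Casimir operator of $\mathfrak{so}(8)$ on Weyl tensors is $28$. By the Cauchy-Schwarz inequality, $36|q|^2\le28\sum_{m<n}|Z_{mn}|^2$. This says that $I_2\ge0$.

(3) Let $F_{abef,cd}$ be the symmetrisation of $T_{abcm}T_{efdm}$ in $a,b,e,f$. It is symmetric in $c,d$, and it represents the polynomial $|W(x,y,x,\cdot)|^2$. Its symmetrisation in five indices vanishes, so it has type $(4,2)$. Summing over the six ways of distributing $a,b,e,f$ between the two factors,
\begin{align*}
6\|F\|^2&=\tfrac9{16}\|S\|^2+[X,X]+4Q_{bmen}Q_{embn}\\
&=\tfrac9{16}\|S\|^2+\tfrac54[X,X]+\tfrac{81}{64}[Y,Y]-\tfrac98[X,Y].
\end{align*}
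Equivalently,
\begin{equation}\label{Fnorm}
\tfrac{12}5\|F\|^2=\tfrac{207}{280}v^2+\tfrac{43}{80}s+\tfrac12\sigma-\tfrac{27}{10}\lambda+\tfrac32|p|^2+\tfrac{12}5\ip pq+\tfrac3{20}|q|^2 .
\end{equation}
Put $C=9A+B$. The Laplacian in $x$ of $|W(x,y,x,\cdot)|^2$ is $8Q(x,y,x,y)=2\Phi(x,x,y,y)+\frac12C(x,y,x,y)$. Thus
$$F_{abef,cc}=\Phi_{abef},\quad F_{eeab,cd}=\tfrac16\Phi_{abcd}+\tfrac1{48}(C_{acbd}+C_{adbc}),\quad F_{eabc,ed}=-\tfrac14\Phi_{abcd},$$
where the third formula follows from the second and the five-index relation. These contractions occur $1$, $6$ and $8$ times respectively, so
$$\sum_{i<j}\|\tr_{ij}F\|^2=\tfrac53\|\Phi\|^2+\tfrac1{32}|C|^2=\tfrac53\sigma+\tfrac18|5p+4q|^2+\tfrac{35}{48}s+\tfrac{39}{56}v^2 .$$
The four terms on the right belong to the $O(8)$-types $(4)$, $(2,2)$, $(2)$ and $\emptyset$. Their factors in Lemma \ref{trace} are $6$, $12$, $18$ and $26$. Hence
$$\tfrac{12}5\|F\|^2\ge\tfrac23\sigma+\tfrac1{40}|5p+4q|^2+\tfrac7{72}s+\tfrac9{140}v^2 .$$
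Comparing with \eqref{Fnorm} gives $I_3\ge0$, because $\frac{43}{80}-\frac7{72}<\frac9{20}$.

(4) Each component of $W^2$ in the first factor is a signed sum of six forms $W_{ab}\wedge W_{cd}$. By the Cauchy-Schwarz inequality and \eqref{wedge},
$$|W^2|^2\le6\sum_{a<b,\ c<d}|W_{ab}\wedge W_{cd}|^2=6\big(v^2+\tfrac1{16}\|Y\|^2-\tfrac14\|S\|^2\big).$$
By \eqref{W2}, the difference of the two sides is $I_4$.
\end{proof}

\begin{remark}
The constants can be tested on $\mathbb{CP}^4$ with $\mathrm{Ric}=7g$. There $v=50.4$, $p=\frac{52}{15}W$, $q=\frac{14}3W$, $\lambda=1152.48$ and $s=\sigma=0$. One finds $I_1=I_2=I_3=0$, and \eqref{R4} gives $\chi=5$.
\end{remark}

\section{Consequences of pinching}\label{pinching}

We now bring back the hypothesis \eqref{pinch}. The aim of this section is the following result.

\begin{proposition}\label{cubic}
Assume \eqref{pinch} and $v\ge35$. Then $v\le52.5$ and
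$$I_5=\ip{5p+4q}W-68.8\,v+2784-\tfrac8{21}\sigma\ \ge\ 0 .$$
\end{proposition}

For a curvature tensor $C$ and $x\in S^7$, let $C_x$ be the symmetric operator on $x^\perp$ with $\ip{C_xy}y=C(x,y,x,y)$. Thus $R_x=1+W_x$ and $G_x\le R_x\le4G_x$. All integrals are over $S^7$ with its probability measure. The fourth and sixth moments of the sphere give
\begin{gather}
\int\tr(C_xC'_x)=\tfrac1{80}\big(\ip{cC}{cC'}+6\ip C{C'}\big),\label{m2}\\
\int\tr W_x^3=\tfrac1{120}Q_{aick}T_{acik}=\tfrac1{640}\ip{9A+B}W=\tfrac1{320}\ip{5p+4q}W .\label{m3}
\end{gather}

\subsection{Comparison of the two inner products}
Write $a_i=a+b_i$ with $\sum b_i=0$, and put
$$D=\sum b_i^2,\qquad t=\tfrac58-\kappa .$$
Decompose $G=\kappa g^2/2+g\zeta+\omega$, where $\zeta$ is symmetric and trace-free, and $\omega$ is a Weyl tensor. Let $E=\ip\omega W$.

\begin{lemma}\label{distortion}
We have $E\le4D$, $|\omega|^2\le\frac37D^2$, and
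\begin{equation}\label{budget}
3(52.5-v)\ \ge\ 1120\,t^2+(64.5-188\,t)D .
\end{equation}
If $v\ge35$, then $v\le52.5$ and $D\le1$.
\end{lemma}

\begin{proof}
We work in an eigenframe of $g_0$. Put $D_3=\sum b_i^3$ and $D_4=\sum b_i^4-\frac18D^2\ge0$. Since $G_{ijij}=a^2+a(b_i+b_j)+b_ib_j$, we find that $\kappa=a^2-\frac1{56}D$ and that $\zeta$ has eigenvalues $ab_i-\frac16(b_i^2-\frac18D)$. It follows that
\begin{equation}\label{zetaomega}
|\zeta|^2=a^2D-\tfrac13aD_3+\tfrac1{36}D_4,\qquad|\omega|^2=\tfrac37D^2-\tfrac23D_4 .
\end{equation}
As $W$ is trace-free,
$$E=\sum_{i<j}b_ib_jW_{ijij}=-\frac12\sum_{i<j}(b_i-b_j)^2W_{ijij}=\frac12\sum_{i<j}(b_i+b_j)^2W_{ijij}.$$
The bound $W_{ijij}\ge-1$ gives $E\le4D$. The two bounds on $W_{ijij}$ in \eqref{diag} give
\begin{align*}
E&\le(4-4a^2)D-4aD_3+\tfrac12D^2,\\
E&\le(12a^2-3)D+8aD_3+\tfrac32D^2-4D_4 .
\end{align*}
Add $14$ times the first of these to the second and use \eqref{zetaomega}. The terms in $D_3$ and $D_4$ cancel, and we get
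$$144|\zeta|^2+12|\omega|^2-15E\ge(188\kappa-53)D=(64.5-188\,t)D.$$
On the other hand, $\tr\big((R_x-G_x)(4G_x-R_x)\big)\ge0$. Integrating by means of \eqref{m2},
$$3v\le280(1-\kappa)(4\kappa-1)+15E-144|\zeta|^2-12|\omega|^2 .$$
Since $280(1-\kappa)(4\kappa-1)=157.5-1120\,t^2$, this proves \eqref{budget}.

Now let $v\ge35$, so that the left side of \eqref{budget} is at most $52.5$. By \eqref{diag},
$$a_1(8a-a_1)\le4a_8(8a-a_8)\le32a\,a_8\le\tfrac{32}7a(8a-a_1).$$
Hence $a_1\le\frac{32}7a$ and $D\le8a\,a_1-8a^2\le\frac{200}7a^2$. Equivalently, $D\le\frac{175}3\kappa$.

Suppose that $188\kappa<53$. Then the right side of \eqref{budget} is at least
$$1120\big(\tfrac58-\kappa\big)^2+\tfrac{175}3\kappa(188\kappa-53).$$
This function is increasing for $\kappa\ge\frac14$ and equals $70$ at $\kappa=\frac14$, which is a contradiction. So the coefficient of $D$ in \eqref{budget} is nonnegative, and $v\le52.5$. If $D>1$, the right side of \eqref{budget} would be at least $1120\,t^2-188\,t+64.5>56$, which is again impossible.
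\end{proof}

\subsection{A test tensor on the sphere}
Let $\varphi(x)=\Phi_0(x,x,x,x)$. It is the component of $\tr W_x^2=\Phi(x,x,x,x)$ among the spherical harmonics of degree $4$. So $\Delta\varphi=-40\varphi$ on $S^7$, and
$$V:=\int\varphi\tr W_x^2=\int\varphi^2=\frac\sigma{560}.$$
Using the Hessian of $S^7$, define a symmetric operator on $x^\perp$ by
$$\Psi=\nabla^2\varphi+\tfrac{27}2\varphi\,\mathrm{Id}.$$
The constant $\frac{27}2$ is chosen to make part (3) of the next lemma true.

\begin{lemma}\label{test}
The following hold.
\begin{enumerate}
\item $\int\tr(\Psi C_x)=0$ for every curvature tensor $C$, and $\int\tr(\Psi(g\zeta)_xW_x)=0$.
\item $\int\tr(\Psi C_xW_x)=\frac{47}2\int\varphi\tr(C_xW_x)$ for every Weyl tensor $C$.
\item $\int\tr(W_x\Psi^2)=0$ and $\int\tr\Psi^2=1555.75\,V$.
\item $\big(\int\varphi\tr(\omega_xW_x)\big)^2\le\frac9{80}VD^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
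(1) These integrals are linear combinations of complete contractions of $\Phi_0\otimes C$ and of $\Phi_0\otimes\zeta\otimes W$ respectively. A contraction vanishes if it joins three indices of a curvature tensor to $\Phi_0$, or if it contains a trace of $\Phi_0$ or of $W$. Every complete contraction is of one of these kinds.

(2) Regard $J=W_x$ and $J'=C_x$ as symmetric $2$-tensors on $S^7$. The value of $J$ on the velocity of a great circle is constant. So $J$ is a Killing tensor, that is,
$$\nabla_iJ_{jk}+\nabla_jJ_{ki}+\nabla_kJ_{ij}=0 .$$
Being trace-free, it is also divergence-free. The same is true of $J'$. Therefore $\operatorname{div}(JJ'+J'J)=-\frac12\nabla\tr(JJ')$. Integration by parts gives $\int\tr(\nabla^2\varphi\,J'J)=10\int\varphi\tr(J'J)$, and (2) follows.

(3) Taking the divergence of the Killing equation and commuting derivatives, we get $\nabla_k\nabla_kJ=-14J$. Also $\operatorname{div}\nabla^2\varphi=-34\nabla\varphi$. Put $L=\int J(\nabla\varphi,\nabla\varphi)$. Then
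$$\int J_{ij}\varphi_{ik}\varphi_{jk}=34L+\frac12\int(\nabla_k\nabla_kJ_{ij})\varphi_i\varphi_j=27L,\qquad\int\varphi J_{ij}\varphi_{ij}=-L .$$
Hence $\int\tr(J\Psi^2)=27L-27L=0$. Bochner's formula gives $\int\|\nabla^2\varphi\|^2=1360V$. So $\int\tr\Psi^2=(1360-1080+1275.75)V$.

(4) View $T$ as a self-adjoint operator on symmetric matrices. It kills the identity. In an eigenframe of a trace-free symmetric matrix $h$,
$$\ip{(T-1)h}h=\sum_{i\ne j}R_{ijij}h_ih_j .$$
The numbers $R_{ijij}$ are nonnegative and have row sums $7$. So $T-1$ has operator norm at most $7$.

Let $T_\omega$ be obtained from $\omega$ as $T$ is from $W$. Then $\|T_\omega\|^2=3|\omega|^2$, and $T_\omega(x\otimes x)$ is orthogonal to $x\otimes x$. Hence
$$\tr(\omega_xW_x)=\ip{T_\omega(x\otimes x)}{(T-1)(x\otimes x)}.$$
This quartic is represented by a tensor of squared norm at most $49\cdot3|\omega|^2\le63D^2$. Taking the symmetric trace-free part does not increase the norm. So its harmonic component of degree $4$ has squared $L^2$-norm at most $63D^2/560=\frac9{80}D^2$. The Cauchy-Schwarz inequality finishes the proof.
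\end{proof}

\subsection{The cubic inequality}

\begin{proof}[Proof of Proposition \ref{cubic}]
Put $\psi=\Psi/50$. By the pinching, at every $x\in S^7$,
$$4\tr\Big((R_x-G_x)\big(W_x-\tfrac45-\psi\big)^2\Big)+\tr\Big((4G_x-R_x)\big(W_x+\tfrac25+\psi\big)^2\Big)\ge0 .$$
The terms $\tr(G_xW_x^2)$ and $\tr(G_x\psi^2)$ cancel. The terms that do not contain $\psi$ are
$$3\tr W_x^3-\tfrac{21}5\tr W_x^2+\tfrac{84}5+\tfrac{48}5\tr(G_xW_x)-\tfrac{48}{25}\tr G_x .$$
By \eqref{m2} their integral is
$$3\int\tr W_x^3-0.315\,v+8.4+0.72\,E+13.44\,t .$$
By Lemma \ref{test}, the integral of the remaining terms is
\begin{align*}
\int\tr\big(-10\psi W_x^2+16\psi\omega_xW_x+3\psi^2\big)&=-2.8331\,V+7.52\int\varphi\tr(\omega_xW_x)\\
&\le-2.8331\,V+2.53\sqrt V\,D\ \le\ -2V+2D^2 .
\end{align*}
Since $E\le4D$, we conclude that
\begin{equation}\label{t3}
3\int\tr W_x^3\ge0.315\,v-8.4+\frac\sigma{280}-\big(13.44\,t+2.88\,D+2D^2\big).
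\end{equation}

Subtract $0.11$ times the right side of \eqref{budget} from the last bracket, and maximise over $t$. The result is
$$\frac{(13.44+20.68\,D)^2}{492.8}-4.215\,D+2D^2 .$$
This is convex in $D$, and it is less than $0.375$ at $D=0$ and at $D=1$. By Lemma \ref{distortion}, the bracket in \eqref{t3} is therefore at most $0.33(52.5-v)+0.375$. Thus
$$3\int\tr W_x^3\ge0.645\,v-26.1+\frac\sigma{280}.$$
By \eqref{m3} this is the inequality $I_5\ge0$. The bound $v\le52.5$ is part of Lemma \ref{distortion}.
\end{proof}

\section{The two cases}\label{cases}

\begin{proof}[Proof of Theorem \ref{alg}]
Let $0\le\rho\le3$ and $m_1,\dots,m_5\ge0$, with $m_5=0$ unless $v\ge35$. By Propositions \ref{integrand}, \ref{quartic} and \ref{cubic},
$$R^4\ge R^4-(3-\rho)I_0-\sum_{j=1}^5m_jI_j .$$
By \eqref{R4}, the right side equals
\begin{gather*}
2520-2784\,m_5+(36+68.8\,m_5)v-\Gamma v^2+e_1\sigma+e_2\lambda+e_3s\\
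+\alpha|p|^2+\beta\ip pq+\gamma|q|^2+\ip{\ell_1p+\ell_2q}W,
\end{gather*}
where $\ell_1=12-5m_5$, $\ell_2=-4m_5$, and
\begin{align*}
e_1&=-\rho+m_1+\tfrac16m_3+m_4+\tfrac8{21}m_5,&\alpha&=\tfrac{21}2\rho-9-\tfrac78m_3,\\
e_2&=-\rho+\tfrac{11}5m_1-4m_2+\tfrac{27}{10}m_3-m_4,&\beta&=3m_2-\tfrac75m_3-3m_4,\\
e_3&=\tfrac34-\tfrac18\rho-\tfrac18m_1-\tfrac12m_2-\tfrac9{20}m_3+\tfrac58m_4,&\gamma&=\tfrac{30}7m_2+\tfrac14m_3-\tfrac32(\rho+m_1),\\
\Gamma&=\tfrac{27}{70}-\tfrac1{20}\rho+\tfrac7{20}m_1+m_2+\tfrac{27}{40}m_3+\tfrac{57}{20}m_4 .
\end{align*}
If $\alpha>0$ and $4\alpha\gamma>\beta^2$, completing the square shows that the terms in $p$ and $q$ add up to at least $-\Lambda v$, where
$$\Lambda=\frac{\gamma\ell_1^2-\beta\ell_1\ell_2+\alpha\ell_2^2}{4\alpha\gamma-\beta^2}.$$
If in addition $e_1,e_2,e_3\ge0$, we obtain
\begin{equation}\label{final}
R^4\ge2520-2784\,m_5+(36+68.8\,m_5-\Lambda)v-\Gamma v^2 .
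\end{equation}

\emph{Small Weyl tensor: $v\le35$.} Take
$$(\rho,m_1,m_2,m_3,m_4,m_5)=(1.12,\ 0.75,\ 0.61,\ 0.8,\ 0.24,\ 0).$$
Then
$$(e_1,e_2,e_3)=\big(\tfrac1{300},\tfrac1{100},\tfrac1{800}\big),\qquad(\alpha,\beta,\gamma)=\big(2.06,\,-0.01,\,\tfrac{13}{1400}\big).$$
We have $4\alpha\gamma>\beta^2$, $\Lambda<18$ and $\Gamma<2.43$. By \eqref{final},
$$R^4\ge2520+18\,v-2.43\,v^2 .$$
This concave function equals $2520$ at $v=0$ and $173.25$ at $v=35$.

\emph{Large Weyl tensor: $v\ge35$.} Here $v\le52.5$ by Proposition \ref{cubic}. Take
$$(\rho,m_1,m_2,m_3,m_4,m_5)=(0.96,\ 0,\ 0.4,\ 0.95,\ 0,\ 2.11).$$
Then
$$(e_1,e_2,e_3)=\big(\tfrac3{1400},\tfrac1{200},\tfrac1{400}\big),\qquad(\alpha,\beta,\gamma)=\big(0.24875,\,-0.13,\,\tfrac{1433}{2800}\big).$$
We have $4\alpha\gamma>\beta^2$, $\Lambda<35$ and $\Gamma<1.38$. By \eqref{final},
$$R^4\ge-3355+146.16\,v-1.38\,v^2 .$$
This concave function equals $70.1$ at $v=35$ and exceeds $514$ at $v=52.5$.

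In both cases $R^4\ge70$ in a $g$-orthonormal frame. By Section \ref{norm} this proves Theorem \ref{alg}, and hence Theorem \ref{main}.
\end{proof}

\begin{remark}
The first case does not use the pinching, and its bound is still positive at $v=36$. So a closed Einstein $8$-manifold with $\mathrm{scal}\ne0$ and $\|W\|\le\frac3{14}|\mathrm{scal}|$ everywhere has positive Euler characteristic.
\end{remark}

\end{document}
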